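# A Simpler Analysis of Spectral Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral clustering partitions a graph by running $k$-means on an embedding built from Laplacian eigenvectors. Macgregor and Sun proved that, if the optimal clusters have almost-balanced size, it misclassifies an $O(1/\Upsilon(k))$ fraction of the volume, where $\Upsilon(k)=\lambda_{k+1}/\rho(k)$ and the hidden constant does not depend on $k$.

The first part of this paper proves their theorem from two short lemmas: a triangle inequality and a majority argument. The proof needs no lower bound on $\Upsilon(k)$, and reduces the constant from $2176$ to $16$. The second part adds one comparison of distances, and recovers their guarantee for spectral clustering with fewer than $k$ eigenvectors.

## 1 Introduction

A graph is well clustered if it splits into $k$ sets of low conductance and the $(k+1)$-st eigenvalue of its normalised Laplacian is large. The ratio $\Upsilon(k)$ measures both properties at once. Early analyses of spectral clustering required $\Upsilon(k)$ to grow with $k$. The central theorem on spectral clustering in Macgregor's thesis [Mac22, Theorem 4.2], obtained jointly with Sun [MS22], shows that a large constant is enough.

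Their proof has three stages. It first relates the eigenvectors to the indicator vectors of the clusters. It then defines approximate cluster centres, and estimates their lengths, angles and distances through a chain of lemmas. Finally, it sends each output cluster to its nearest centre, and repairs this map into a permutation by an iterative procedure with four cases. We show that neither the estimates nor the repair is needed.

**Main Result 1** (See Theorem 1 for the formal statement). *On average over the $k$ optimal clusters, spectral clustering misplaces an $O(1/\Upsilon(k))$ fraction of a cluster's volume, whatever the sizes of the clusters. For almost-balanced clusters, this implies the theorem of Macgregor and Sun.*

The idea is to evaluate the algorithm's output in a second, *ideal* embedding, which collapses each optimal cluster to a point on its own coordinate axis. The triangle inequality shows that the output has low $k$-means cost in this embedding too. That cost is an explicit function of the overlaps between the two partitions, and it is small only if most output clusters contain most of some optimal cluster. Two disjoint sets cannot both contain most of the same cluster, so the matching is injective from the start.

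The argument also applies when the number of eigenvectors is smaller than $k$.

**Main Result 2** (See Theorem 2 for the formal statement). *The guarantee for spectral clustering with meta-graphs [Mac22, Theorem 5.2] holds with the constant $32$ in place of $2176$, and without its upper bound on the gap parameter $\Psi(\ell)$.*

Our proofs use only elementary linear algebra, and invoke no result from the literature. The local and hypergraph algorithms in the later chapters of [Mac22] are separate results, which we do not consider. The sections are arranged as follows.

- Section 2 fixes the notation and describes the algorithm.
- Section 3 reviews earlier analyses and credits the ideas we use.
- Section 4 proves Theorem 1.
- Section 5 proves Theorem 2.
- Section 6 discusses a remaining question.

## 2 Preliminaries

### 2.1 Graphs and Clusters

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, non-negative edge weights and positive degrees $d(u)$. For $T,U\subseteq V$, write $\mathrm{vol}(T)\triangleq\sum_{u\in T}d(u)$ and $w(T,U)\triangleq\sum_{u\in T}\sum_{v\in U}w(u,v)$. With $\mathbf A$ the adjacency matrix and $\mathbf D$ the degree matrix, the **normalised Laplacian** is $\mathbf N\triangleq\mathbf I-\mathbf D^{-1/2}\mathbf A\mathbf D^{-1/2}$. It has eigenvalues $0=\lambda_1\le\dots\le\lambda_n$ and orthonormal eigenvectors $f_1,\dots,f_n$.

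Fix $2\le k<n$. The **conductance** of a set, the **$k$-way expansion**, and the gap are
$$
\Phi(T)\triangleq\frac{w(T,\overline T)}{\min\{\mathrm{vol}(T),\mathrm{vol}(\overline T)\}},\qquad
\rho(k)\triangleq\min_{S_1,\dots,S_k}\ \max_{i\in[k]}\Phi(S_i),\qquad
\Upsilon(k)\triangleq\frac{\lambda_{k+1}}{\rho(k)},
$$
where the minimum is over partitions of $V$ into $k$ non-empty sets. We assume $\lambda_{k+1}>0$, and read $1/\Upsilon(k)$ as $0$ if $\rho(k)=0$. Throughout, $\mathcal S=\{S_i\}_{i=1}^k$ is a partition attaining $\rho(k)$. Its clusters are **almost-balanced** if every $\mathrm{vol}(S_i)$ lies between $\mathrm{vol}(V)/(2k)$ and $2\,\mathrm{vol}(V)/k$.

A non-empty set $T$ with indicator vector $\chi_T$ has **normalised indicator vector** $h_T\triangleq\mathbf D^{1/2}\chi_T/\sqrt{\mathrm{vol}(T)}$. By direct calculation,
$$
h_T^\intercal\mathbf N h_T=\frac{w(T,\overline T)}{\mathrm{vol}(T)}\le\Phi(T),
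\qquad
\langle h_T,h_U\rangle^2=\frac{\mathrm{vol}(T\cap U)^2}{\mathrm{vol}(T)\,\mathrm{vol}(U)}. \tag{1}
$$
Let $\mathbf H\in\mathbb R^{n\times k}$ be the matrix with the orthonormal columns $h_{S_1},\dots,h_{S_k}$.

### 2.2 The $k$-means Cost

A matrix $\mathbf Y\in\mathbb R^{n\times\ell}$ embeds each vertex $u$ at the point $y(u)\triangleq\mathbf Y(u,\cdot)^\intercal/\sqrt{d(u)}$. The **cost** of a partition $\mathcal A=\{A_i\}_{i=1}^k$, whose parts may be empty, is
$$
\mathrm{COST}_{\mathbf Y}(\mathcal A)\triangleq\min_{c_1,\dots,c_k\in\mathbb R^\ell}\ \sum_{i=1}^k\sum_{u\in A_i}d(u)\,\|y(u)-c_i\|^2 .
$$
Let $\mathbf P_{\mathcal A}$ be the orthogonal projection onto the span of the vectors $h_{A_i}$ with $A_i\ne\emptyset$. The double sum above equals $\|\mathbf Y-\mathbf C\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm and the row of $\mathbf C$ indexed by $u\in A_i$ is $\sqrt{d(u)}\,c_i^\intercal$. These $\mathbf C$ are exactly the matrices whose columns lie in the range of $\mathbf P_{\mathcal A}$. Therefore,
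$$
\mathrm{COST}_{\mathbf Y}(\mathcal A)=\|(\mathbf I-\mathbf P_{\mathcal A})\mathbf Y\|_F^2. \tag{2}
$$

**Spectral clustering with $\ell$ eigenvectors** consists of two steps:

1. form the matrix $\mathbf F\in\mathbb R^{n\times\ell}$ with columns $f_1,\dots,f_\ell$;
2. return a partition $\mathcal A=\{A_i\}_{i=1}^k$ for which $\mathrm{COST}_{\mathbf F}(\mathcal A)$ is at most $\mathsf{APT}$ times the minimum possible.

Here $\mathsf{APT}\geq 1$ is the approximation ratio of the $k$-means subroutine. The embedding and the degree-weighted objective are the ones analysed in [Mac22], and the classical algorithm has $\ell=k$.

## 3 Related Work

### 3.1 Guarantees for Well-Clustered Graphs

Peng, Sun and Zanetti [PSZ17] proved a structure theorem relating $f_1,\dots,f_k$ to the cluster indicators, and used it to analyse spectral clustering when $\Upsilon(k)=\Omega(k^3)$. Kolev and Mehlhorn [KM16] and Mizutani [Miz21] weakened the dependence on $k$. Macgregor and Sun removed it for almost-balanced clusters.

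**Theorem** ([Mac22, Theorem 4.2]; [MS22, Theorem 2]). *If $\mathcal S$ is almost-balanced and $\Upsilon(k)\ge2176(1+\mathsf{APT})$, then the output of spectral clustering, matched optimally with $\mathcal S$, satisfies*
$$
\sum_{i=1}^k\mathrm{vol}(A_i\triangle S_i)\le2176\,(1+\mathsf{APT})\,\frac{\mathrm{vol}(V)}{\Upsilon(k)} .
$$

To our knowledge, no simpler proof of this theorem has appeared. Macgregor [Mac23] builds on its analysis to study a faster algorithm. Tyler and Zanetti [TZ25] strengthen the structure theorem, but apply their rounding lemma in the regime $\Upsilon(k)\gg k$. Li et al. [LLQ+26] treat degree-corrected variants, and retain the nearest-centre map and the four-case repair. Sinop [Sin16] handles a constant gap and arbitrary cluster sizes, but with a different rounding algorithm and an error proportional to the square root of the inverse gap.

### 3.2 Comparing Partitions through Projections

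Identity (2) is standard. See Zha et al. [ZHD+01] and Bach and Jordan [BJ03], the latter of whom also compare partitions through their projection matrices. The first half of the proof of Lemma 1 is the structure theorem of Macgregor and Sun [Mac22, Theorems 4.1 and 5.1], reproved in matrix form. Passing from one embedding to a nearby one by the triangle inequality is also a familiar step; see, for example, Lei and Rinaldo [LR15].

The closest precedent for our overall approach is due to Meilă [Mei06, Mei12]. She compares two good clusterings through an eigenspace, and converts their $\chi^2$ distance into a misclassification bound. This distance is our $\mathrm{COST}_{\mathbf H}(\mathcal A)$. Her conversion is local, in that it needs the distance to be below a threshold of at most $1$. Here the distance is only known to be $O(k/\Upsilon(k))$, so that route would require $\Upsilon(k)=\Omega(k)$.

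The closest precedent for Lemma 2 is a lemma of Even, Giraud and Verzelen [EGV24, Lemma 9] from the study of Gaussian mixtures. It bounds the misclassified fraction by an entrywise $\ell_1$ norm involving the two projections, and for balanced, unweighted partitions it is an inequality of the same kind as ours. Lemma 2 is weighted, places no condition on the sizes, and has a proof of a few lines.

## 4 Analysis with $k$ Eigenvectors

This section is devoted to the following theorem.

**Theorem 1.** *The output $\{A_i\}_{i=1}^k$ of spectral clustering with $k$ eigenvectors can be labelled so that*
$$
\sum_{i=1}^k\frac{\mathrm{vol}(S_i\setminus A_i)}{\mathrm{vol}(S_i)}\le4\,(1+\mathsf{APT})\,\frac{k}{\Upsilon(k)}. \tag{3}
$$
*If $\mathrm{vol}(S_i)\le2\,\mathrm{vol}(V)/k$ for every $i\in[k]$, then the same labelling satisfies*
$$
\sum_{i=1}^k\mathrm{vol}(A_i\triangle S_i)\le16\,(1+\mathsf{APT})\,\frac{\mathrm{vol}(V)}{\Upsilon(k)}. \tag{4}
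$$

An optimal matching can only decrease the left-hand side of (4), so Theorem 1 contains the theorem quoted in Section 3.1. It uses neither the lower bound on $\Upsilon(k)$ nor the lower bound on the cluster volumes.

### 4.1 Changing the Embedding

We first show that the output has low cost in the ideal embedding $\mathbf H$. Only the case $\ell=k$, $\mathbf Y=\mathbf H$ of the next lemma is needed for Theorem 1. The general case has the same proof, and is used in Section 5.

**Lemma 1.** *Let $\ell\in[k]$ with $\lambda_{\ell+1}>0$, and let $\mathbf Y\in\mathbb R^{n\times\ell}$ have orthonormal columns lying in the range of $\mathbf P_{\mathcal S}$. Then the output $\mathcal A$ of spectral clustering with $\ell$ eigenvectors satisfies*
$$
\mathrm{COST}_{\mathbf Y}(\mathcal A)\le2\,(1+\mathsf{APT})\,\frac{\mathrm{tr}(\mathbf Y^\intercal\mathbf N\mathbf Y)}{\lambda_{\ell+1}} .
$$

*Proof.* Both $\mathbf F$ and $\mathbf Y$ have $\ell$ orthonormal columns, so Pythagoras' theorem gives
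$$
\eta\triangleq\|(\mathbf I-\mathbf F\mathbf F^\intercal)\mathbf Y\|_F^2=\ell-\|\mathbf F^\intercal\mathbf Y\|_F^2=\|(\mathbf I-\mathbf Y\mathbf Y^\intercal)\mathbf F\|_F^2 .
$$
Since $\mathbf N\succeq\lambda_{\ell+1}(\mathbf I-\mathbf F\mathbf F^\intercal)$, the first expression gives $\eta\le\mathrm{tr}(\mathbf Y^\intercal\mathbf N\mathbf Y)/\lambda_{\ell+1}$. Since the range of $\mathbf P_{\mathcal S}$ contains that of $\mathbf Y$, the last expression and (2) give $\mathrm{COST}_{\mathbf F}(\mathcal S)\le\eta$. Hence $\mathrm{COST}_{\mathbf F}(\mathcal A)\le\mathsf{APT}\cdot\eta$.

Now apply $\mathbf I-\mathbf P_{\mathcal A}$ to the decomposition $\mathbf Y=\mathbf F(\mathbf F^\intercal\mathbf Y)+(\mathbf I-\mathbf F\mathbf F^\intercal)\mathbf Y$. The matrices $\mathbf F^\intercal\mathbf Y$ and $\mathbf I-\mathbf P_{\mathcal A}$ have operator norm at most $1$, so the triangle inequality yields
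$$
\|(\mathbf I-\mathbf P_{\mathcal A})\mathbf Y\|_F\le\|(\mathbf I-\mathbf P_{\mathcal A})\mathbf F\|_F+\sqrt\eta\le\big(\sqrt{\mathsf{APT}}+1\big)\sqrt\eta .
$$
Squaring, and using $(\sqrt{\mathsf{APT}}+1)^2\le2(1+\mathsf{APT})$, proves the lemma. ∎

### 4.2 Matching the Clusters

Next we show that any partition with low cost in the ideal embedding is close to $\mathcal S$.

**Lemma 2.** *Every partition $\mathcal A=\{A_i\}_{i=1}^k$ of $V$ can be labelled so that*
$$
\sum_{i=1}^k\frac{\mathrm{vol}(S_i\setminus A_i)}{\mathrm{vol}(S_i)}\le2\cdot\mathrm{COST}_{\mathbf H}(\mathcal A).
$$

*Proof.* For $T\subseteq V$, let $m(T)\triangleq\max_j\mathrm{vol}(T\cap S_j)/\mathrm{vol}(S_j)\in[0,1]$ be the largest share of a cluster that $T$ contains. By (2) and (1),
$$
\mathrm{COST}_{\mathbf H}(\mathcal A)
=k-\sum_{i:A_i\ne\emptyset}\ \sum_{j=1}^k\frac{\mathrm{vol}(A_i\cap S_j)}{\mathrm{vol}(A_i)}\cdot\frac{\mathrm{vol}(A_i\cap S_j)}{\mathrm{vol}(S_j)}
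\ \ge\ \sum_{i=1}^k\big(1-m(A_i)\big),
$$
because each inner sum is a weighted average of numbers that are at most $m(A_i)$.

Give each part with $m(A_i)>1/2$ a label $j$ attaining the maximum in $m(A_i)$. These labels are distinct, since disjoint sets cannot both contain more than half of the volume of $S_j$. Assign the unused labels to the other parts arbitrarily. After this relabelling, the ratio $\mathrm{vol}(S_i\setminus A_i)/\mathrm{vol}(S_i)$ equals $1-m(A_i)$ if $m(A_i)>1/2$, and otherwise it is at most $1\le2(1-m(A_i))$. Summing over $i$ proves the lemma. ∎

*Proof of Theorem 1.* By (1), we have $\mathrm{tr}(\mathbf H^\intercal\mathbf N\mathbf H)\le k\rho(k)$. Lemma 1 with $\mathbf Y=\mathbf H$ therefore gives $\mathrm{COST}_{\mathbf H}(\mathcal A)\le2(1+\mathsf{APT})\,k/\Upsilon(k)$, and (3) follows from Lemma 2.

Every misclassified vertex lies in exactly one set $S_i\setminus A_i$ and exactly one set $A_j\setminus S_j$. So, if no cluster has volume above $2\,\mathrm{vol}(V)/k$, then
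$$
\sum_{i=1}^k\mathrm{vol}(A_i\triangle S_i)=2\sum_{i=1}^k\mathrm{vol}(S_i\setminus A_i)\le\frac{4\,\mathrm{vol}(V)}{k}\sum_{i=1}^k\frac{\mathrm{vol}(S_i\setminus A_i)}{\mathrm{vol}(S_i)}. \tag{5}
$$
Combining (5) with (3) gives (4). ∎

## 5 Analysis with Fewer Eigenvectors

### 5.1 Meta-Graphs

We recall the setting of [Mac22, Chapter 5]. The **meta-graph** $M$ is obtained by contracting each cluster to a single vertex. Entry $(i,j)$ of its adjacency matrix is $w(S_i,S_j)$, so an edge inside a cluster counts twice on the diagonal, and vertex $i$ has degree $\mathrm{vol}(S_i)$. Comparing entries shows that its normalised Laplacian is $\mathbf N_M=\mathbf H^\intercal\mathbf N\mathbf H$.

Let $\gamma_1\le\dots\le\gamma_k$ be the eigenvalues of $\mathbf N_M$, and fix $\ell\in[k]$ with $\lambda_{\ell+1}>0$. Let the columns of $\mathbf X\in\mathbb R^{k\times\ell}$ be orthonormal eigenvectors for $\gamma_1,\dots,\gamma_\ell$, and let $x_i\in\mathbb R^\ell$ be the $i$-th row of $\mathbf X$. The gap parameter is
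$$
\Psi(\ell)\triangleq\frac{\gamma_1+\dots+\gamma_\ell}{\lambda_{\ell+1}} .
$$

**Definition 1** ([Mac22, Definition 5.1]). For $\theta>0$, the meta-graph is **$(\theta,\ell)$-distinguishable** if, for all distinct $i,j\in[k]$,
$$
\|x_i\|^2\ge\theta\qquad\text{and}\qquad\left\|\frac{x_i}{\|x_i\|}-\frac{x_j}{\|x_j\|}\right\|^2\ge\theta .
$$

Each $x_i$ is part of a row of an orthogonal matrix, so necessarily $\theta\le1$.

### 5.2 Comparing the Two Ideal Embeddings

The natural ideal embedding in $\mathbb R^\ell$ is $\mathbf H\mathbf X$. The next lemma shows that its cost controls the cost in $\mathbf H$.

**Lemma 3.** *If $M$ is $(\theta,\ell)$-distinguishable, then every partition $\mathcal A$ satisfies*
$$
\mathrm{COST}_{\mathbf H}(\mathcal A)\le\frac{2}{\theta^2}\cdot\mathrm{COST}_{\mathbf H\mathbf X}(\mathcal A).
$$

*Proof.* The pairwise formula for the variance gives, for any $\mathbf Y$,
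$$
\mathrm{COST}_{\mathbf Y}(\mathcal A)=\sum_{i:A_i\ne\emptyset}\frac1{2\,\mathrm{vol}(A_i)}\sum_{u,v\in A_i}d(u)\,d(v)\,\|y(u)-y(v)\|^2 .
$$
It therefore suffices to compare the squared distances between two vertices $u\in S_i$ and $v\in S_j$ in the two embeddings. If $i=j$, both are zero. If $i\ne j$, the squared distance in $\mathbf H$ is $1/\mathrm{vol}(S_i)+1/\mathrm{vol}(S_j)$, while $\mathbf H\mathbf X$ places the vertices at $p=x_i/\sqrt{\mathrm{vol}(S_i)}$ and $q=x_j/\sqrt{\mathrm{vol}(S_j)}$. The second condition of Definition 1 gives
$$
2\langle p,q\rangle\le(2-\theta)\,\|p\|\,\|q\|\le(1-\theta/2)\big(\|p\|^2+\|q\|^2\big).
$$
Together with the first condition, this implies
$$
\|p-q\|^2\ge\frac\theta2\big(\|p\|^2+\|q\|^2\big)\ge\frac{\theta^2}2\left(\frac1{\mathrm{vol}(S_i)}+\frac1{\mathrm{vol}(S_j)}\right),
$$
which proves the lemma. ∎

The three lemmas now combine to give the guarantee for $\ell$ eigenvectors.

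**Theorem 2.** *Suppose that $M$ is $(\theta,\ell)$-distinguishable. Then the output $\{A_i\}_{i=1}^k$ of spectral clustering with $\ell$ eigenvectors can be labelled so that*
$$
\sum_{i=1}^k\frac{\mathrm{vol}(S_i\setminus A_i)}{\mathrm{vol}(S_i)}\le8\,(1+\mathsf{APT})\,\frac{\Psi(\ell)}{\theta^2}.
$$
*If $\mathrm{vol}(S_i)\le2\,\mathrm{vol}(V)/k$ for every $i\in[k]$, then the same labelling satisfies*
$$
\sum_{i=1}^k\mathrm{vol}(A_i\triangle S_i)\le32\,(1+\mathsf{APT})\,\frac{\Psi(\ell)\,\mathrm{vol}(V)}{k\,\theta^2}.
$$

*Proof.* The columns of $\mathbf Y=\mathbf H\mathbf X$ are orthonormal and lie in the range of $\mathbf P_{\mathcal S}$. Moreover,
$$
\mathrm{tr}(\mathbf Y^\intercal\mathbf N\mathbf Y)=\mathrm{tr}(\mathbf X^\intercal\mathbf N_M\mathbf X)=\gamma_1+\dots+\gamma_\ell .
$$
Applying Lemmas 2, 3 and 1 in turn gives
$$
\sum_{i=1}^k\frac{\mathrm{vol}(S_i\setminus A_i)}{\mathrm{vol}(S_i)}\le2\cdot\mathrm{COST}_{\mathbf H}(\mathcal A)\le\frac4{\theta^2}\cdot\mathrm{COST}_{\mathbf H\mathbf X}(\mathcal A)\le8\,(1+\mathsf{APT})\,\frac{\Psi(\ell)}{\theta^2}.
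$$
The second statement follows from (5). ∎

For comparison, [Mac22, Theorem 5.2] states the second bound with the constant $2176$, for almost-balanced clusters with $\Psi(\ell)\le\theta^3/\big(2176(1+\mathsf{APT})\big)$.

## 6 Future Work

The first open question of [Mac22] asks whether the balance assumption can be removed. Inequality (3) does so when each cluster's loss is measured relative to its own volume. It does not do so for the total misclassified volume, since (3) allows one very large cluster to be lost. The step that uses balance is (5), and avoiding it may require more information about the output than its approximation ratio.

**Open Question 1.** *If the $k$-means step is solved exactly, does $\sum_{i}\mathrm{vol}(A_i\triangle S_i)=O(\mathrm{vol}(V)/\Upsilon(k))$ hold for clusters of arbitrary sizes?*
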